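\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{{\mathcal F}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\one}{{\mathbf 1}}

\begin{document}

\title{Weyl formulae without power savings on product manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove the conjecture of Iosevich and Wyman that the error term in the
Weyl formula on a Riemannian product is smaller than $\la^{n-1}$ by a power of
$\la$. The counterexamples are smooth and exist in every dimension $n\ge3$.
For $n=4$ the error can be as large as $\la^{n-1}(\log\la)^{-\omega(\la)}$,
with $\omega$ tending to infinity as slowly as we please, so the bound
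$O(\la^{n-1}/\log\la)$ of Canzani and Galkowski is not far from optimal. The
lower bounds persist when a critically singular potential is added. Since the
geodesic flow of a product satisfies a strong non-recurrence estimate for all
times, the examples show that the logarithmic time limit in dynamical
improvements of the Weyl formula reflects a real obstruction.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the error term in the Weyl formula on a smooth compact
$n$-dimensional Riemannian manifold $(M,g)$ without boundary. We consider the
operators $H_V=-\Delta_g+V$, defined by quadratic forms, where $V$ is real and
\begin{equation}\label{V}
V\in L^1(M),\qquad V^-=\max\{0,-V\}\ \text{ belongs to the Kato class.}
\end{equation}
Our results are new when $V=0$, which is the main case. Let $N_V(\la)$ be the
number of eigenvalues of $H_V$ that do not exceed $\la^2$. With $B^n$ the
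Euclidean unit ball, write
\begin{equation}\label{R}
N_V(\la)=(2\pi)^{-n}|B^n|\,\mathrm{Vol}_g(M)\,\la^n+R_V(\la).
\end{equation}

The bound $R_0(\la)=O(\la^{n-1})$ goes back to Avakumovi\'c~\cite{Av},
Levitan~\cite{Le} and H\"ormander~\cite{Ho}. Duistermaat and
Guillemin~\cite{DG} improved it to $o(\la^{n-1})$ when almost no geodesic is
periodic, and B\'erard~\cite{Be} to $O(\la^{n-1}/\log\la)$ in non-positive
curvature. Huang and Sogge~\cite{HS} extended these three results to the
potentials \eqref{V}. Volovoy~\cite{Vo} and Canzani and Galkowski~\cite{CG}
showed, roughly speaking, that one gains a factor $1/T$ if few geodesics nearly
close up before time $T$. Their arguments require $T$ to stay below the
Ehrenfest time, which in general is a multiple of $\log\la$. A basic question
is whether this restriction is only technical.

Products $M=M_1\times M_2$, with both factors of positive dimension, are a
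natural test, because their geodesics rarely return, however long one waits.

\begin{proposition}\label{loops}
Let $M$ be such a product. For all $\e>0$ and $T\ge1$, the set of unit speed
geodesics $\gamma$ with $d_g(\gamma(t),\gamma(0))\le\e$ for some $t\in[1,T]$
has Liouville measure $O(\e T^2)$.
\end{proposition}

Iosevich and Wyman~\cite{IW} proved that $R_0(\la)=o(\la^{n-1})$ on every
product and obtained a power saving for products of spheres. They conjectured
that on every product
\begin{equation}\label{conj}
R_0(\la)=O(\la^{n-1-\e})\quad\text{for some }\e>0.
\end{equation}
Huang, Sogge and Taylor~\cite{HST} showed that a product inherits improved
remainder bounds from a factor. The best general estimate is
\begin{equation}\label{CGbound}
R_0(\la)=O(\la^{n-1}/\log\la),
\end{equation}
due to Canzani and Galkowski~\cite{CG}. By \cite[Proposition 2.1]{HS} it also
holds for $R_V$. Our main result is that \eqref{conj} is false, and that one
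cannot go far beyond \eqref{CGbound}.

\begin{theorem}\label{main}
Let $\Sigma$ be a closed connected surface and let $\omega(\la)$ be any
function tending to $+\infty$ with $\la$. There is a $C^\infty$ metric on
$\Sigma$ with the following properties.

\emph{(i)} On $M=\Sigma\times\Sigma$, for every $V$ satisfying \eqref{V},
\begin{equation}\label{main1}
\limsup_{\la\to\infty}\ \frac{|R_V(\la)|}{\la^{3}(\log\la)^{-\omega(\la)}}=\infty .
\end{equation}

\emph{(ii)} On $M=\Sigma\times S^q$, where $S^q$ is the unit sphere, $q\ge1$
and $n=q+2$, for every $V$ satisfying \eqref{V},
\begin{equation}\label{main2}
\limsup_{\la\to\infty}\ \frac{|R_V(\la)|}{\la^{n-1-\e}}=\infty
\quad\text{for all }\e>0 .
\end{equation}
\end{theorem}

Thus \eqref{conj} fails in every dimension $n\ge3$. For $n=2$ a product is a
flat torus, and \eqref{conj} is classical. By Proposition~\ref{loops}, the
theorem also shows that a non-recurrence estimate which is polynomial in $\e$
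and $T$, and valid for all times, does not imply a power saving. A related
effect is known in a model problem: quantized cat maps can have revivals just
beyond the Ehrenfest time, and hence large multiplicities \cite{BD,FND}.

\medskip
\noindent{\bf Remark.} We do not decide whether \eqref{CGbound} can be improved
by a fixed power of $\log\la$. Our metrics are neither analytic nor
non-positively curved, so the theorem does not address the sharpness of
B\'erard's bound.
\medskip

Let us describe the proof. A band of closed geodesics of length $L$ on $\Sigma$
produces clusters of eigenvalues of $\sqrt{-\Delta}$ near the numbers $a$ with
$aL+\mu\in2\pi\Z$. These form an arithmetic progression. For a large cluster on
$\Sigma\times\Sigma$ we need their \emph{squares} to form one instead. We shall
therefore build metrics for which the quantization condition is
\begin{equation}\label{quant}
aL+\mu+P(a)\in2\pi\Z ,
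\end{equation}
where $P$ is a polynomial of our choice, and for which each solution carries
almost $\la$ eigenvalues. The term $P(a)$ comes from interference. We arrange
for each wave packet to have two internal states, and for the dynamics to
rotate them by angles $a\tau$, with $\tau$ at our disposal. Products of such
rotations can read off the binary digits of $a$, and from the digits one
assembles $e^{iP(a)}$. A baker's map, iterated up to the Ehrenfest time and
then undone, lets almost $\la$ wave packets share the same rotations. A
hyperbolic closed geodesic amplifies small perturbations, so that all of this
is achieved by an arbitrarily small change of the metric.

Several ingredients are borrowed. The amplification is the mechanism behind
universal dynamics near homoclinic tangencies and bands \cite{GTS,BT}. The
quantum baker's map is due to Balazs and Voros~\cite{BV}. Our two internal
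states are a variant of those of Gottesman, Kitaev and Preskill~\cite{GKP}. We
use a composite pulse identity of the kind found in \cite{Wi,BHC}, and the
factorization of unitary matrix polynomials familiar from filter banks and
quantum signal processing \cite{Va,LYC,Ha}. The passage from a return operator
to quasimodes is an explicit instance of quantum monodromy \cite{SZ}. We prove
what we need from these sources.

In \S2 we reduce Theorem~\ref{main} to two propositions about a model operator
on the line. They are proved in \S3 and \S4. We write $A\lesssim B$ for
$A\le CB$, and $A\approx B$ if also $B\lesssim A$.

\section{Preliminaries and reduction to a model operator}

Let $D=-i\,d/dx$. For $a>0$ set
$$\F_a\psi(x)=(a/2\pi)^{1/2}\int e^{-iaxx'}\psi(x')\,dx' .$$
This operator is unitary on $L^2(\R)$, and $\F_a^4$ is the identity. If $\xi$
stands for the momentum $a^{-1}D$, then $\F_a$ quantizes the map
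$(x,\xi)\mapsto(\xi,-x)$.

Put $r=10^{-3}$ and $I=[4r/10,\,5r/10]$. Fix a real $F_0\in C^\infty(\R)$ with
\begin{equation}\label{F0}
|F_0'|\le r,\qquad F_0(x)=\tfrac54x^2\ \text{ for }|x|\le 3r/10,\qquad
F_0(x)=\tfrac12x^2\ \text{ on }I .
\end{equation}
Fix $\chi\in C_0^\infty((-2r,2r))$ with $0\le\chi\le1$ and $\chi=1$ on
$[-r,r]$. Given a real function $F$ and a number $L_0$, our model operator and
its phase space cutoff are
\begin{equation}\label{U}
U_a=e^{i(aL_0-\pi/4)}\,\F_a\,e^{iaF(x)},\qquad \Pi_a=\chi(x)\chi(a^{-1}D).
\end{equation}
We call a subspace of $L^2(\R)$ \emph{$\eta$-fixed at frequency $a$} if all its
elements satisfy
$$\|\Psi-\Pi_a\Psi\|+\|\Psi-U_a\Psi\|\le\eta\|\Psi\| .$$

The first proposition says that $U_a$ is the return operator of a metric.

\begin{proposition}\label{surface}
There are $\e_0>0$ and $L_0\ge1$ such that the following holds. Suppose that
$F-F_0\in C_0^\infty((-r,r))$ and $\|F-F_0\|_{C^2}\le\e_0$. Then there are a
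$C^\infty$ metric on $\Sigma$ and a constant $C$ such that, if $a\ge C$,
$\eta\le1/C$ and there is an $N$-dimensional $\eta$-fixed subspace at frequency
$a$, then $\sqrt{-\Delta}$ has at least $N$ eigenvalues within distance
$C(\eta+a^{-1})$ of $a$.
\end{proposition}

We fix these values of $\e_0$ and $L_0$. The second proposition produces the
quantization condition \eqref{quant}.

\begin{proposition}\label{model}
Fix an open interval $I'\subset I$ and integers $m,d\ge2$, and put $B=6m+20$.
Let $\la$ be sufficiently large, let $T$ be a multiple of $4$ with
\begin{equation}\label{T}
(\log\la)^{d+8}\le T\le\la^{1/(10B)},
\end{equation}
and set $\Lambda=[\la,\la+\la T^{-B}]$. Then there are $L\in[T,T^2]$,
$\mu\in\R$ and a set $\mathcal B\subset\Lambda$, consisting of at most
$\la^{3/4}$ intervals of total length at most $2|\Lambda|/\log\la$, with the
following property.

For each real polynomial $P$ of degree at most $d$ with $|P'|\le T^{-3m-4}$ on
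$\Lambda$, there is a real $F_*\in C_0^\infty(I')$ with
$\|F_*\|_{C^m}\le2^{-m}\e_0$ such that, whenever
\begin{gather*}
F=F_0\ \text{ on }[-3r/10,3r/10],\qquad F=F_0+F_*\ \text{ on }I',\\
a\in\Lambda\setminus\mathcal B,\qquad
\operatorname{dist}\bigl(aL+\mu+P(a),2\pi\Z\bigr)\le T^{-2B},
\end{gather*}
there is a $T^{2-2B}$-fixed subspace at frequency $a$ of dimension at least
$\la T^{-3m-8}$.
\end{proposition}

To include potentials we use a simple variational counterpart of the
perturbation estimates in \cite{HS}, in the spirit of the Birman--Schwinger
principle.

\begin{lemma}\label{pot}
If $V$ satisfies \eqref{V}, $\la$ is large and $0<w\le1$, then
$$N_0(\la-w)-E\le N_V(\la)\le N_0(\la+w)+E,\qquad
E=C_V\la^{n-2}(w^{-1}+\log\la).$$
\end{lemma}

\begin{proof}
Let $e_j$ be an orthonormal basis with $-\Delta_ge_j=\la_j^2e_j$. By \cite{Ho},
the sum of $|e_j(x)|^2$ over $\la_j\in[\ell,\ell+1]$ is $O((1+\ell)^{n-1})$,
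uniformly in $x$. Hence
\begin{equation}\label{trace}
\sum_{\la_j\le2\la,\ |\la_j-\la|\ge w}|\la^2-\la_j^2|^{-1}\int|V||e_j|^2
\lesssim\|V\|_{L^1}\la^{n-2}(w^{-1}+\log\la).
\end{equation}
On the span of the $e_j$ with $\la_j\le\la-w$, this bounds the trace of the form
$\int|V||u|^2$ relative to $\langle(\la^2+\Delta_g)u,u\rangle$. So the first form
is at most the second on a subspace of codimension at most $E$. This gives the
lower bound.

Next let $u=u_1+u_2$, where $u_1$ has frequencies in $(\la+w,2\la]$ and $u_2$ in
$(2\la,\infty)$. Then $\int V^-|u|^2\le2\int V^-|u_1|^2+2\int V^-|u_2|^2$. We
claim that
$$2\int V^-|u_i|^2\le\tfrac12\bigl(\|\nabla u_i\|^2-\la^2\|u_i\|^2\bigr).$$
For $i=1$ this holds on a subspace of codimension at most $E$, by
\eqref{trace}. For $i=2$ it holds for large $\la$, because Kato potentials are
infinitesimally form bounded. Thus $H_V-\la^2$ is positive on a subspace of
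codimension at most $N_0(\la+w)+E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose disjoint open intervals $I_m\subset I$, $m=2,3,\dots$. Choose integers
$0\le q_m\le m$ taking each non-negative value infinitely often. The value
$q=0$ will stand for $\Sigma\times\Sigma$. For each $m$ we apply
Proposition~\ref{model} with $I'=I_m$, a large $\la=\la_m\ge m$, and the
following data.

If $q_m=0$, take $d=2$ and $(\log\la)^{10}\le T\le2(\log\la)^{10}$. Take $\la$
so large that $\omega\ge22B$ on $[\la,\infty)$. Put
$$\Theta(a)=La^2/(2\la),\qquad P(a)=\Theta(a)-aL-\mu .$$
Then $|P'|\le LT^{-B}\le T^{-3m-4}$ on $\Lambda$.

If $q=q_m\ge1$, take $d=10Bm$ and $\frac12\la^{1/d}\le T\le\la^{1/d}$. Put
$$\varrho^2=\la^2(1+4\pi^2L^{-2}),\qquad
\Theta(a)=\pi(q-1)-2\pi\sqrt{\varrho^2-a^2},$$
so that $\Theta'(\la)=L$. Let $P$ be the Taylor polynomial of degree $d$ of
$\Theta(a)-aL-\mu$ at $\la$. In the complex disc $|a-\la|\le\la T^{-4}$ the
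function $\Theta$ is holomorphic and $O(\la)$. Cauchy's estimates give, on
$\Lambda$,
$$|P'|+|\Theta'-L|\lesssim T^{8-B},\qquad
|\Theta-aL-\mu-P|\lesssim\la T^{(4-B)(d+1)} .$$
For large $\la$ these two quantities are at most $T^{-3m-4}$ and $T^{-2B}$,
respectively.

Let $F_m$ be the resulting function $F_*$, and set $F=F_0+\sum_mF_m$. This
function is smooth and satisfies the hypotheses of Proposition~\ref{surface}.
We give $\Sigma$ the corresponding metric.

Now fix $q$ and $V$, and let $m\to\infty$ with $q_m=q$. Since
$L/2\le\Theta'\le2L$ on $\Lambda$, the solutions $a\in\Lambda$ of
$\Theta(a)\in2\pi\Z$ have spacing $\approx1/L$. There are
$\approx L|\Lambda|$ of them, and the proportion lying in $\mathcal B$ tends to
zero. Call the others \emph{good}. By the two propositions, $\sqrt{-\Delta}$ on
$\Sigma$ has at least $\la T^{-3m-8}$ eigenvalues within distance $CT^{2-2B}$
of each good solution. These windows are disjoint, because $L\le T^2$. Put
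$w=T^{3-2B}$. We claim that there is $\la_*\in[\la+1,3\la]$ such that, on the
product,
\begin{equation}\label{jump}
N_0(\la_*+w)-N_0(\la_*-w)\ge\la^{n-1}T^{4-2B}.
\end{equation}

If $q=0$, the solutions are $a_\nu=(4\pi\la\nu/L)^{1/2}$, where $\nu$ runs over
an interval $[\nu_1,\nu_2]$ of integers. Pair $\nu$ with $\nu'=\nu_1+\nu_2-\nu$.
Then $a_\nu^2+a_{\nu'}^2=\la_*^2$ is independent of $\nu$. The number of pairs
in which both solutions are good is $\gtrsim L|\Lambda|$, and so at least
$\la T^{-B}$. The left side of \eqref{jump} is therefore at least
$$\la T^{-B}(\la T^{-3m-8})^2=\la^3T^{4-2B}.$$

If $q\ge1$, each solution satisfies
$$a^2+\nu(\nu+q-1)=\la_*^2,\qquad \la_*^2=\varrho^2-\tfrac14(q-1)^2,$$
for an integer $\nu\ge\la/L$. The number $\nu(\nu+q-1)$ is an eigenvalue of
$-\Delta_{S^q}$ of multiplicity $\gtrsim\nu^{q-1}$. The left side of
\eqref{jump} is therefore at least
$$\la T^{-B}\cdot\la T^{-3m-8}\cdot(\la T^{-2})^{q-1}\ge\la^{n-1}T^{4-2B},$$
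because $q\le m$. This proves the claim.

By \eqref{T} we have $T^{2B}\le\la^{1/5}$. Hence the error $E$ in
Lemma~\ref{pot} is $O(\la^{n-2+1/5})$, which is much smaller than the right side
of \eqref{jump}. So $N_V$ increases by at least $\frac12\la^{n-1}T^{4-2B}$
between $\la_*-2w$ and $\la_*+2w$. The main term in \eqref{R} increases only by
$O(\la^{n-1}T^{3-2B})$. At one of these two points we must have
$$|R_V|\ge\la^{n-1}T^{-2B}.$$
For $q=0$ we have $T^{-2B}\ge(\log\la)^{-21B}$, which gives \eqref{main1}. For
$q\ge1$ we have $T^{-2B}\ge\la^{-1/(5m)}$, which gives \eqref{main2}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{loops}]
We may assume that $\e$ is small. Write
$\gamma(t)=(\gamma_1(t\cos\alpha),\gamma_2(t\sin\alpha))$, where the $\gamma_i$
have unit speed. Liouville measure is the product of those of the factors and a
bounded density in $\alpha\in[0,\pi/2]$. Fix $\gamma_1$ and $\gamma_2$. If two
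times at which $\gamma_i$ is $\e$-close to $\gamma_i(0)$ differ by less than the
injectivity radius, they differ by at most $2\e$. So the relevant points
$(t\cos\alpha,t\sin\alpha)$ lie in $O(T^2)$ squares of side $2\e$. Since
$t\ge1$, each square accounts for a set of angles of measure $O(\e)$.
\end{proof}

\section{Eigenvalue clusters for the model operator}

In this section we prove Proposition~\ref{model}. Constants may depend on $I'$,
$m$ and $d$, and $a$ always lies in $\Lambda$. A quantity is \emph{negligible}
if it is $O(T^{-N})$ for every $N$. For vectors we write $v\simeq v'$ if
$\|v-v'\|$ is negligible. Set
$$y=T^{-B},\qquad\delta=T^{-2},\qquad s=|I'|/(4T),\qquad\gamma=\log2 .$$
Let $j$ be the least integer with $\sinh\gamma/\sinh j\gamma\le T^{-3m-1}$, and
put
$$\sigma=\frac{\sinh\gamma}{\sinh j\gamma},\qquad
\kappa=\frac{\sinh(j-1)\gamma}{\sinh j\gamma},\qquad
\tau_0=\sigma s^2,\qquad\beta=a\tau_0 .$$
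Then, for large $\la$,
\begin{equation}\label{sizes}
\begin{gathered}
j\approx\log T,\quad\sigma\approx T^{-3m-1},\quad
\kappa=\tfrac12+O(\sigma^2),\quad\tau_0\approx T^{-3m-3},\\
y^2\ge\la^{-1/5},\qquad y\tau_0\ge\la^{-1/5}.
\end{gathered}
\end{equation}

We say that a unit vector $v$ is \emph{concentrated at} $(x_0,\xi_0)$ if
\begin{equation}\label{conc}
\bigl\|\bigl(c(x-x_0)+c'(\beta^{-1}D-\xi_0)\bigr)^Nv\bigr\|\le C_N\delta^N
\quad\text{for all }N\text{ and all }c,c'\in[-1,1].
\end{equation}
By Chebyshev's inequality, the part of such a vector in $|x-x_0|\ge1/T$ is
negligible, and the same is true for the other linear forms in \eqref{conc}.
The operators $\F_\beta$ and $e^{i\beta cx^2/2}$, $|c|\le3$, preserve
concentration. They move the center to $(\xi_0,-x_0)$ and to
$(x_0,\xi_0+cx_0)$, respectively.

A \emph{program} is a sequence of smooth real functions
$\Phi_0,\dots,\Phi_{T-1}$ with $|\Phi_t^{(i)}|\le C_i\delta^{-i}$ on $[-1,1]$
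for all $i\ge0$. We say that the program \emph{carries $v_0$ to $v_T$} if there
are unit vectors $v_t,v_t'$, all concentrated at points of
$[-\frac14,\frac14]^2$, with
\begin{equation}\label{carry}
v_t'\simeq e^{i\beta\Phi_t}v_t,\qquad v_{t+1}=\F_\beta v_t',\qquad0\le t<T .
\end{equation}
We use the same term for shorter sequences. Any word in $\F_\beta$ and such
multipliers can be put in this form by inserting $\F_\beta^4$ after each
multiplier.

The proof has three parts. We show that a small perturbation of $F_0$ can
execute any program. We then find programs that act in the same way on almost
$\la$ two-dimensional spaces. Finally, we produce the phase $e^{iP(a)}$.

\subsection*{Executing a program with a small perturbation}

Choose points $c_t$, $t\in\Z/T\Z$, so that the intervals $O_t=[c_t-s,c_t+s]$
are disjoint and contained in $I'$. Define unitary operators
$$\J_tv(x)=s^{-1/2}e^{-ia\kappa x^2/2-ia\sigma c_{t-1}x}\,v\bigl((x-c_t)/s\bigr),$$
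and set
$$L=jTL_0+\sigma\sum_tc_tc_{t+1},\qquad\mu=-\pi T/4 .$$
Note that $T\le L\le T^2$.

\begin{lemma}\label{run}
For each program there is a real $F_*\in C_0^\infty(I')$ with
$\|F_*\|_{C^m}\lesssim1/T$ and the following property. Let $F$ be as in
Proposition~\ref{model}. If the program carries $v_0$ to $v_T$, and
$\psi=\J_0v_0$, then
\begin{gather}
U_a^{jT}\psi\simeq e^{i(aL+\mu)}\J_0v_T,\label{run1}\\
\Pi_aU_a^t\psi\simeq U_a^t\psi\quad(0\le t<jT),\label{run2}\\
\one_{O_0}\psi\simeq\psi,\qquad\one_{O_0}U_a^t\psi\simeq0\quad(0<t<jT).\label{run3}
\end{gather}
\end{lemma}

\begin{proof}
Put
$$G_t(x)=\kappa x^2+\sigma(c_{t-1}+c_{t+1})x+\sigma s^2\Phi_t\bigl((x-c_t)/s\bigr).$$
Let $F_*$ be the sum over $t$ of the functions $G_t-x^2/2$, each multiplied by a
cutoff at scale $s$ which is supported in $O_t$ and equals one for
$|x-c_t|\le s/2$. Then $F=G_t$ for $|x-c_t|\le s/2$, and
$\|F_*\|_{C^m}\lesssim\sigma(s\delta)^{-m}\lesssim1/T$.

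Let $A=\F_ae^{5iax^2/4}$. The kernel of $A^{j-1}\F_a$ at $(x_j,x_0)$ is a
Fresnel integral in $x_1,\dots,x_{j-1}$, with phase
$a(\frac54\sum_{i=1}^{j-1}x_i^2-\sum_{i=0}^{j-1}x_ix_{i+1})$. The Hessian of the
bracket is positive definite and has determinant $1/\sigma$. The critical point
solves $x_{i+1}+x_{i-1}=\frac52x_i$, that is,
\begin{equation}\label{orbit}
x_i=\frac{\sinh(j-i)\gamma}{\sinh j\gamma}\,x_0+\frac{\sinh i\gamma}{\sinh j\gamma}\,x_j .
\end{equation}
The critical value of the bracket is
$-\frac12\kappa(x_0^2+x_j^2)-\sigma x_0x_j$. Therefore
$$A^{j-1}\F_a=e^{i\pi(j-1)/4}\,e^{-ia\kappa x^2/2}\,\F_{a\sigma}\,e^{-ia\kappa x^2/2}.$$
A change of variables now gives the exact identity
\begin{equation}\label{renorm}
A^{j-1}\F_a\,e^{iaG_t}\J_t
=e^{i\pi(j-1)/4+ia\sigma c_tc_{t+1}}\,\J_{t+1}\F_\beta e^{i\beta\Phi_t}.
\end{equation}

It remains to check that $U_a^j$ acts on $\J_tv_t$ as the left side of
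\eqref{renorm} does, apart from the scalar factor in \eqref{U}. The vector
$\J_tv_t$ is negligible outside $|x-c_t|\le s/2$. So
$$e^{iaF}\J_tv_t\simeq\psi':=e^{iaG_t}\J_te^{-i\beta\Phi_t}v_t'.$$
Consider the vectors $\psi_i=A^{i-1}\F_a\psi'$, $1\le i\le j$. Pull back the
position operator from $\psi_i$ to $v_t'$, and call the result $\hat x_i$. The
momentum $a^{-1}D$ then pulls back to $-\hat x_{i-1}$, where
$\hat x_0=c_t+sx$. These operators satisfy
$\hat x_{i+1}+\hat x_{i-1}=\frac52\hat x_i$, and
$\hat x_j=c_{t+1}+s\beta^{-1}D$ by \eqref{renorm}. Hence they are given by
\eqref{orbit}.

For $0<i<j$ the two coefficients in \eqref{orbit} are positive, and their sum
is at most $\kappa+\sigma=\frac12+O(\sigma)$. Since $v_t'$ is concentrated,
$\psi_i$ is negligible outside $|x|\le3r/10$ for $0<i<j$. There $F=\frac54x^2$,
so $\F_ae^{iaF}\psi_i\simeq\psi_{i+1}$. In the same way all the $\psi_i$ have
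position and momentum in $[-r,r]$ up to negligible errors. For $\psi$ itself
this is clear from the definition of $\J_0$. Iterating \eqref{renorm} $T$ times
gives \eqref{run1}--\eqref{run3}, since a sum of $jT$ negligible errors is
negligible.
\end{proof}

\subsection*{Producing the multiplicity}

Choose a nonzero Schwartz function $e$ with $\hat e$ supported in
$[-\frac12,\frac12]$. Choose a nonzero smooth $1$-periodic function $h$
supported in $\Z+[-\frac18,\frac18]$, and put
$$g_0(x)=e(x)h(x),\qquad g_1(x)=e(x)h(x-\tfrac12).$$
These functions have disjoint supports. They have the same norm, because
$|e|^2$ has Fourier support in $[-1,1]$. After scaling they form an orthonormal
basis of a fixed two-dimensional space $\mathcal Q$. Let $Z$ and $X$ be the
Pauli matrices in this basis: $Zg_0=g_0$, $Zg_1=-g_1$, and $X$ exchanges $g_0$
and $g_1$.

The Fourier transform of $g_0+g_1$ is supported within distance $\frac12$ of the
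points $2\pi\ell$ with $\ell$ even. For $g_0-g_1$ the same is true with $\ell$
odd. So, on $\mathcal Q$,
\begin{equation}\label{pauli}
Z=\zeta(x),\qquad X=\tilde\zeta(D).
\end{equation}
Here $\zeta$ and $\tilde\zeta$ are fixed smooth real periodic functions such
that, for all $\ell\in\Z$, $\zeta=(-1)^\ell$ on $\ell/2+[-\frac18,\frac18]$ and
$\tilde\zeta=(-1)^\ell$ on $2\pi\ell+[-2,2]$.

Define the integer $J$ by $2^J\le\la\tau_0\delta^2<2^{J+1}$, so that
$J\approx\log\la$. Put
$$\theta=(2+1/J)^{-1},\qquad w=\delta\theta^J,\qquad c=1/100 .$$
Then $\theta^{-J}\approx2^J$, and so $(\beta w)^{-1}\approx\delta$. For
$\epsilon=(\epsilon_0,\dots,\epsilon_{J-1})\in\{\pm1\}^J$ and $g\in\mathcal Q$
set
$$x_\epsilon=c\sum_{l=0}^{J-1}\epsilon_l\theta^l,\qquad
v_\epsilon[g](x)=w^{-1/2}g\bigl((x-x_\epsilon)/w\bigr).$$
If $\|g\|=1$, this vector is concentrated at $(x_\epsilon,0)$. We shall use that
\begin{equation}\label{gap}
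1-\frac{\theta}{1-\theta}\ge\frac1{2J+1}.
\end{equation}
In particular, distinct points $x_\epsilon$ are at distance
$\gtrsim\theta^J/J\gg Tw$ from one another.

We call the matrices $e^{ia\tau Z}$ and $e^{ia\tau X}$, with $|\tau|\le\tau_0$
and $\tau$ independent of $a$, \emph{basic rotations}.

\begin{lemma}\label{gates}
For each basic rotation $W$ there is a sequence of multipliers, independent of
$a$, that carries $v_\epsilon[g]$ to $v_\epsilon[Wg]$ for all $\epsilon$ and all
unit vectors $g\in\mathcal Q$. Its length is $O(\log\la)$ and divisible by $4$.
\end{lemma}

\begin{proof}
For $e^{ia\tau X}$ we use $\F_\beta^3e^{i\beta\Phi}\F_\beta$ with
$\Phi(x)=(\tau/\tau_0)\tilde\zeta(\la\tau_0wx)$. This is admissible because
$\la\tau_0w\approx\delta^{-1}$. The operator acts on the profile $g$ as the
Fourier multiplier $\exp(ia\tau\tilde\zeta(\la k/a))$, $k$ being the dual
variable. If $|k|\le1/y$, then $|\la k/a-k|\le1$, so
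$\tilde\zeta(\la k/a)=\tilde\zeta(k)$ on the support of $\hat g$. The part of
$\hat g$ in $|k|>1/y$ is negligible. The assertion follows from \eqref{pauli}.

For $e^{ia\tau Z}$ we first enlarge all the packets to the same interval. Let
$\phi$ be smooth and real, equal to $c|x|$ for $|x|\ge1/T$, and with
$|\phi^{(i)}|\le C_iT^i$ on $[-1,1]$. Put
$$\mathcal D=\F_\beta e^{-i\beta x^2/(2\theta)}\,
\F_\beta e^{-i\beta\theta x^2/2}\,\F_\beta e^{-i\beta x^2/(2\theta)},\qquad
\mathcal K=\mathcal D\,\F_\beta^3e^{i\beta\phi}\F_\beta\,e^{i\beta\phi}.$$
The linear map associated with $\mathcal D$ is
$(x,\xi)\mapsto(x/\theta,\theta\xi)$. So $\mathcal D$ is a unimodular constant
times the dilation $v\mapsto\theta^{1/2}v(\theta x)$. Also
$\F_\beta^3e^{i\beta\phi}\F_\beta=e^{i\beta\phi(\beta^{-1}D)}$.

We claim that for $0\le l\le J$
\begin{equation}\label{baker}
\mathcal K^lv_\epsilon[g]\simeq e^{i\varphi_l}\,w_l^{-1/2}e^{i\beta\xi_lx}\,
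g\bigl((x-x_l)/w_l\bigr),
\end{equation}
where $\varphi_l$ is real and independent of $g$, and
$$w_l=w\theta^{-l},\qquad x_l=c\sum_{i=0}^{J-l-1}\epsilon_{l+i}\theta^i,\qquad
\xi_0=0,\qquad\xi_{l+1}=\theta(\xi_l+c\epsilon_l).$$
The right side of \eqref{baker} is concentrated at $(x_l,\xi_l)$, since
$w\le w_l\le\delta$. We have $|\xi_l|\le c\theta/(1-\theta)$. By \eqref{gap},
for $l<J$ both $x_l$ and $\xi_l+c\epsilon_l$ have sign $\epsilon_l$ and modulus
at least $c/(2J+1)\gg1/T$. Up to negligible errors, then, $e^{i\beta\phi(x)}$
acts as $e^{i\beta c\epsilon_lx}$, and after it $e^{i\beta\phi(\beta^{-1}D)}$
acts as the translation $e^{ic\epsilon_lD}$. Applying $\mathcal D$ gives
\eqref{baker} for $l+1$, which proves the claim. All the intermediate vectors
are concentrated at points of $[-8c,8c]^2$.

For $l=J$ we have $x_J=0$ and $w_J=\delta$, whatever $\epsilon$ is. By
\eqref{pauli}, multiplication by $\exp(i\beta(\tau/\tau_0)\zeta(x/\delta))$
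replaces $g$ by $e^{ia\tau Z}g$ in \eqref{baker}. We then apply the inverse of
the word $\mathcal K^J$, writing $\F_\beta^{-1}=\F_\beta^3$. It retraces the
steps above with the new profile and cancels $e^{i\varphi_J}$. Thus we arrive at
$v_\epsilon[e^{ia\tau Z}g]$. The number of factors $\F_\beta$ used is $O(J)$
and divisible by $4$.
\end{proof}

\subsection*{Producing the phase}

What remains is a problem about $2\times2$ matrices. Write $a=\la+\la yu$, with
$0\le u\le1$. Choose the integer $K$ so that $2^K\le\la^{2/3}<2^{K+1}$, and set
$$\mathcal B=\{a\in\Lambda:\ |\sin(2^l\pi u)|<K^{-2}\ \text{ for some }1\le l\le K\}.$$
This set consists of at most $2^{K+2}$ intervals, of total length at most
$|\Lambda|/K$. So it satisfies the requirements of Proposition~\ref{model}.

\begin{lemma}\label{phase}
Let $P$ be as in Proposition~\ref{model}. There is a product $W(a)$ of
$O(K^{d+6})$ basic rotations such that
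$$\|W(a)-e^{iP(a)Z}\|\lesssim K^{d+6}y^2,\qquad a\in\Lambda\setminus\mathcal B .$$
\end{lemma}

\begin{proof}
Note that the inverse of a basic rotation is a basic rotation.

\emph{Step 1. Each constant matrix in $SU(2)$ equals a product of $O(1)$ basic
rotations, up to an error $O(y^2)$.} By Euler angles and symmetry it suffices
to treat $e^{i\varphi Z}$ with $|\varphi|\le\pi$. Write $a=\la(1+z)$, so that
$0\le z\le y$. The matrices $e^{i(1+z)\alpha Z}$ and $e^{i(1+z)\alpha X}$ are
basic rotations for $|\alpha|\le2\pi$, because $2\pi/\la\le\tau_0$. Choose
$\alpha\in[0,\pi/2]$ with $\cos2\alpha=-\varphi/(4\pi)$, and put
$$Q_\pm=e^{\pm i(1+z)\alpha X}Ze^{\mp i(1+z)\alpha X}.$$
Then $Q_\pm^2=1$ and $Q_++Q_-=2\cos(2\alpha)Z+O(y)$. Each
$e^{2\pi i(1+z)Q_\pm}=e^{2\pi izQ_\pm}$ is a product of three basic rotations,
and
$$e^{i(1+z)\varphi Z}e^{2\pi izQ_+}e^{2\pi izQ_-}
=e^{i\varphi Z}\bigl(1+iz(\varphi+4\pi\cos2\alpha)Z\bigr)+O(y^2)
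=e^{i\varphi Z}+O(y^2).$$

From now on we use constant matrices freely. Replacing each of them by the
product just constructed will account for the error in the lemma.

\emph{Step 2. Reading the digits of $a$.} Let
$r_l=\operatorname{sgn}\sin(2^l\pi u)$. We claim that for $1\le l\le K$ there
is a product $Y_l$ of $O(K^6)$ basic rotations and constant matrices with
\begin{equation}\label{digit}
Y_lZY_l^{-1}=r_lZ+O(\la^{-1}),\qquad a\in\Lambda\setminus\mathcal B .
\end{equation}
Let $H(\vartheta)$ be the probability of more than $K^6$ successes in $2K^6+1$
independent trials, each with success probability $(1+\sin\vartheta)/2$. This
is a trigonometric polynomial with values in $[0,1]$. By Hoeffding's
inequality, $H\ge1-e^{-K^2}$ if $\sin\vartheta\ge K^{-2}$, and $H\le e^{-K^2}$
if $\sin\vartheta\le-K^{-2}$. By the Fej\'er--Riesz theorem there are
polynomials $p_0,p_1$ of degree at most $2K^6+1$ with
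$|p_0(e^{i\vartheta})|^2=H$ and $|p_1(e^{i\vartheta})|^2=1-H$. The vector
polynomial $p=p_0g_0+p_1g_1$ has norm one on the unit circle.

If a vector polynomial with this property has positive degree, its leading and
constant coefficients are orthogonal. Let $E$ be the orthogonal projection onto
the complement of the leading coefficient. Then $(E+z^{-1}(1-E))p(z)$ is a
polynomial of lower degree with the same property. By induction,
$$p(e^{i\vartheta})=Y(\vartheta)g_0,\qquad
Y(\vartheta)=\Bigl(\prod_k\bigl(E_k+e^{i\vartheta}(1-E_k)\bigr)\Bigr)V_0,$$
with at most $2K^6+1$ rank one projections $E_k$ and a constant $V_0\in SU(2)$.
The matrix $YZY^{-1}$ is the reflection fixing $p(e^{i\vartheta})$. So it equals
$\operatorname{sgn}(\sin\vartheta)Z+O(e^{-K^2/2})$ when
$|\sin\vartheta|\ge K^{-2}$.

Up to a scalar, which does not affect $YZY^{-1}$, each factor in the product is
a constant conjugate of $e^{i\vartheta Z/2}$. Take $\vartheta=2^l\pi u$. Then
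$e^{i\vartheta Z/2}$ is a constant matrix times $e^{ia\tau Z}$, where
$$\tau=2^{l-1}\pi/(\la y)\lesssim\la^{-1/3}/y\ll\tau_0$$
by \eqref{sizes}. This proves \eqref{digit}.

\emph{Step 3. Assembling the phase.} Put
$$a_K=\la+\la y\Bigl(\tfrac12-\sum_{l=1}^Kr_l2^{-l-1}\Bigr).$$
Then $|a-a_K|\le\la y2^{-K-1}$, and $a_K\in\Lambda$ for every choice of the
signs $r_l$. We have $|P'|\le\tau_0\le1$ on $\Lambda$, so Markov's inequality
gives $|P''|\lesssim(\la y)^{-1}$ there. Hence
$$P(a)=P(a_K)+P'(a_K)(a-a_K)+O(\la^{-1/3}),$$
and the error is $O(y^2)$ by \eqref{sizes}. Both $P(a_K)-a_KP'(a_K)$ and
$P'(a_K)$ are polynomials of degree at most $d$ in the signs $r_l$. With
$r_S=\prod_{l\in S}r_l$, we can therefore write
$$P(a)=\sum_{S\subset\{1,\dots,K\},\ |S|\le d}r_S\,(\varphi_S+a\tau_S)+O(y^2),$$
with real constants $\varphi_S,\tau_S$. Here $\tau_S$ is the average of
$r_SP'(a_K)$ over all choices of signs, so $|\tau_S|\le\tau_0$.

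Let $Y_S$ be the product of the $Y_l$, $l\in S$, in any order. By
\eqref{digit}, $Y_SZY_S^{-1}=r_SZ+O(\la^{-1})$. Since
$e^{i\varphi Z}=\cos\varphi+iZ\sin\varphi$, it follows that
$$Y_S\,e^{i\varphi_SZ}e^{ia\tau_SZ}\,Y_S^{-1}
=e^{ir_S(\varphi_S+a\tau_S)Z}+O(\la^{-1}).$$
We multiply these $O(K^d)$ matrices and apply Step 1.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{model}]
By Lemmas~\ref{gates} and~\ref{phase} there is a sequence of
$O((\log\la)^{d+7})$ multipliers which, for every $\epsilon$, carries
$v_\epsilon[g_0]$ to $v_\epsilon[W(a)g_0]$. By \eqref{T} we can extend it to a
program of length $T$ by adding powers of $\F_\beta^4$. Let $F_*$ be given by
Lemma~\ref{run}. For large $\la$ we have $\|F_*\|_{C^m}\le2^{-m}\e_0$.

Restrict $v_\epsilon[g_0]$ to $|x-x_\epsilon|\le Tw$, normalize it, and apply
$\J_0$. This gives $2^J$ orthonormal vectors
$\psi^\epsilon\simeq\J_0v_\epsilon[g_0]$. Set
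$$\Psi^\epsilon=\sum_{t=0}^{jT-1}U_a^t\psi^\epsilon ,\qquad\text{so that}\quad
\Psi^\epsilon-U_a\Psi^\epsilon=\psi^\epsilon-U_a^{jT}\psi^\epsilon .$$
By \eqref{run1}, Lemma~\ref{phase} and the hypothesis on $a$, the last vector
has norm $O(Ty^2)$. Together with \eqref{run2} and \eqref{run3} this shows that
the linear map $\mathcal R:\mathbb C^{2^J}\to(L^2)^3$ defined by
$$\mathcal Rb=\sum_\epsilon b_\epsilon\bigl(\Psi^\epsilon-U_a\Psi^\epsilon,\
\Psi^\epsilon-\Pi_a\Psi^\epsilon,\ \one_{O_0}\Psi^\epsilon-\psi^\epsilon\bigr)$$
has Hilbert--Schmidt norm at most $2^{J/2}\eta$, with $\eta=CTy^2$. So
$\|\mathcal Rb\|\le2\eta|b|$ on a subspace of dimension at least $2^{J-1}$.

For $b$ in this subspace, the third component of $\mathcal Rb$ shows that
$\Psi=\sum b_\epsilon\Psi^\epsilon$ satisfies $\|\Psi\|\ge|b|/2$. These vectors
$\Psi$ therefore form an $8\eta$-fixed subspace of the same dimension. Finally,
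for large $\la$ we have $8\eta\le T^{2-2B}$ and
$2^{J-1}\ge\la\tau_0\delta^2/4\ge\la T^{-3m-8}$.
\end{proof}

\section{Realizing the model operator on a surface}

We now prove Proposition~\ref{surface}. The surface contains a flat cylinder
with a rotationally symmetric cap at its upper end and a radial bump on its
side. Waves travel back and forth between the two. The cap multiplies a wave by
a function of its direction, and the bump multiplies it by a function of its
angular momentum. These variables are conjugate, and both multipliers can be
prescribed exactly by Abel inversion.

\begin{lemma}\label{abel}
Let $0<p_1<p_2<R$, let $H\in C^\infty([p_1,p_2])$ be real, and put
$$\mathcal Af(p)=2\int_p^Rf(\rho)\sqrt{1-p^2/\rho^2}\,d\rho .$$

\emph{(i)} For each large integer $\ell$ there are a non-negative
$f\in C_0^\infty((0,R))$ and a constant $C_\ell$ such that
$\mathcal Af=C_\ell-2\pi\ell p+H$ on $[p_1,p_2]$. Moreover, $C_\ell\to\infty$.

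\emph{(ii)} If $H\in C_0^\infty((p_1,p_2))$, there is a smooth $f$, supported in
$[p_1/2,p_2]$, with $\mathcal Af=H$ on $[p_1,p_2]$ and
$\|f\|_\infty\lesssim\|H\|_{C^2}$.
\end{lemma}

\begin{proof}
Given $k\in C_0^\infty((0,R^2))$, let
$$f(\rho)=\frac{2\rho^2}\pi\int_0^\infty k(\rho^2+t)\,t^{-1/2}\,dt ,$$
multiplied by a fixed non-negative cutoff which is $1$ for $\rho\ge p_1$ and $0$
for $\rho\le p_1/2$. Fubini's theorem gives
$\mathcal Af(\sqrt u)=\int_u^\infty(v-u)k(v)\,dv$ for $u\ge p_1^2$. For (ii),
let $k$ be the second derivative of $H(\sqrt u)$.

For (i), the function $H(\sqrt u)-2\pi\ell\sqrt u$ has positive second
derivative and negative first derivative on $[p_1^2,p_2^2]$ if $\ell$ is large.
Choose $k\ge0$ equal to its second derivative on this interval, and such that
$-\int_{p_2^2}^\infty k$ is its first derivative at $p_2^2$. Then the required
identity holds with some constant, and $C_\ell\ge2\pi\ell p_1-H(p_1)$.
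\end{proof}

We also recall the usual turning point construction \cite[Chapter 11]{Ol}.
Consider a metric $ds^2+\rho(s)^2d\vartheta^2$. Let $p$ range over a compact
interval on which $Q=1-p^2/\rho^2$ has a single, simple zero $s_p$ in the region
of interest. Let $\zeta(s,p)$ be the smooth solution of $\zeta\zeta_s^2=Q$ that
vanishes at $s_p$. Put
$$w_p=2\sqrt\pi\,a^{1/6}\rho^{-1/2}|\zeta_s|^{-1/2}\operatorname{Ai}(-a^{2/3}\zeta),$$
cut off inside $\{Q<0\}$, where it is exponentially small. For $ap\in\Z$, the
functions $w_pe^{iap\vartheta}$ and $(\Delta+a^2)(w_pe^{iap\vartheta})$ are
uniformly bounded in $L^2$. On compact subsets of $\{Q>0\}$,
\begin{equation}\label{wkb}
w_p=\rho^{-1/2}Q^{-1/4}\bigl(e^{i(aS-\pi/4)}+e^{-i(aS-\pi/4)}\bigr)+O(a^{-1}),
\qquad S=\Bigl|\int_{s_p}^s\sqrt Q\,\Bigr| ,
\end{equation}
and the derivative of the error is $O(1)$.

\subsection*{The metric}

Start from the flat cylinder $z=(z_1,z_2)\in(\R/2\pi\Z)\times[-3,3]$. Close it
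off below in any smooth way that will give the surface $\Sigma$. Close it off
above by a cap $dz_2^2+\rho(z_2)^2dz_1^2$, with $\rho'<0$ for $z_2>3$. Where
$0<\rho<1$, write this metric as $f_0(\rho)^2d\rho^2+\rho^2dz_1^2$, and replace
$f_0$ by $f_0+f^{\rm c}$. In the disc $|z|<\frac12$ use polar coordinates
$(\rho,\vartheta)$, and replace the flat metric by
$(1+f^{\rm b})^2d\rho^2+\rho^2d\vartheta^2$.

For the cap we denote the parameter $p$ by $q$. Let $A(q)$ be twice the action
$S$ between $z_2=0$ and the turning point, computed without the bump. Then
$A=A_0+\mathcal Af^{\rm c}$, where $A_0$ is smooth and fixed. Put
$\alpha_0=\pi/3$, $p_0=1/20$ and $F_1=F+x^2$. We choose
$f^{\rm c}\in C_0^\infty((0,1))$ and $f^{\rm b}\in C_0^\infty((0,\frac12))$ so
that, for $|x|\le14r$ and $|p-p_0|\le14r$,
\begin{align}
A(q)&=C_1-2\pi\ell_1q-2p_0x+F_1(x),\qquad q=\cos(\alpha_0+x),\label{cap}\\
\mathcal Af^{\rm b}(p)&=C_2-2\pi\ell_2p-2\alpha_0p+\tfrac12(p-p_0)^2,\label{bump}
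\end{align}
with $\ell_1,\ell_2\in\Z$. For $F=F_0$ this is possible, with non-negative
functions and with $L_0:=C_1+C_2\ge1$, by Lemma~\ref{abel}(i). For general $F$
we add to $f^{\rm c}$ the function that Lemma~\ref{abel}(ii) associates with
$F-F_0$. If $\e_0\le r$ is small enough, $f_0+f^{\rm c}$ remains positive. The
constant $L_0$ is unchanged. This defines a smooth metric on $\Sigma$.

\subsection*{Waves in the flat region}

Let $\Psi\in L^2(\R)$. For a function $u$ on a region of $\Sigma$ or of $\R^2$,
we write $u=\mathcal O$ if $\|u\|+a^{-1}\|\nabla u\|\lesssim a^{-1}\|\Psi\|$ in
$L^2$ of that region. Put
$$\phi_0=e^{-iax^2/2}\Pi_a\Psi,\qquad\phi_1(x)=(e^{iaF_1}\phi_0)(-x),\qquad
\phi_2=e^{iD^2/(2a)}\phi_1 .$$
The kernel of $e^{iD^2/(2a)}$ is $e^{i\pi/4}(a/2\pi)^{1/2}e^{-ia(x-x')^2/2}$.
Therefore
\begin{equation}\label{loop}
e^{i(aL_0-\pi/2)}\phi_2=e^{-iax^2/2}\,U_a\Pi_a\Psi .
\end{equation}
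Fix $\chi_1\in C_0^\infty((-14r,14r))$ equal to one on $[-13r,13r]$. Since
$|F'|\le2r$, non-stationary phase shows that each $\phi_i$ equals
$\chi_1(x)\chi_1(a^{-1}D)\phi_i$, up to an error which is $O(a^{-N}\|\Psi\|)$ in
every Schwartz seminorm, for every $N$. We shall omit errors of this size.

Define functions on the circle by
$$\phi^\uparrow(\alpha_0+x)=e^{iap_0x}\chi_1(x)\phi(x),\qquad
\phi^\downarrow(-\alpha_0+x)=e^{iap_0x}\chi_1(x)\phi(x),$$
and define solutions of $(\Delta+a^2)u=0$ on $\R^2$ by
$$E[g](z)=(a/2\pi)^{1/2}\int e^{ia(z_1\cos\alpha+z_2\sin\alpha)}g(\alpha)\,d\alpha .$$
By Plancherel's theorem, for every $z_2$,
\begin{equation}\label{planch}
\int_\R|E[\phi^\uparrow](z_1,z_2)|^2dz_1\approx\|\chi_1\phi\|^2,\qquad
\int_\R|\nabla E[\phi^\uparrow](z_1,z_2)|^2dz_1\lesssim a^2\|\phi\|^2 .
\end{equation}

We need two facts about the location of these waves. The functions
$\phi_i^\uparrow$ and $\phi_i^\downarrow$ are superpositions of cut-off
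exponentials $e^{iap\alpha}$ with $|p-p_0|\le14r$. The phase in $E$ is then
stationary only if $z_1\sin\alpha-z_2\cos\alpha=p$. This gives the first fact.

(a) In the strip $1\le z_2\le3$, the function $E[\phi_i^\uparrow]$ and its
gradient are $O(a^{-N}|z|^{-N}\|\Psi\|)$ outside $0<z_1<\pi$. The same holds for
$E[\phi_i^\downarrow]$ outside $-\pi<z_1<0$.

For the second, let $g$ be one of these functions, with Fourier coefficients
$g_k$. Then $E[g]=(2\pi a)^{1/2}\sum i^kg_kJ_k(a\rho)e^{ik\vartheta}$. With
$p=k/a$, set
\begin{gather*}
S_0=\sqrt{\rho^2-p^2}-p\arccos(p/\rho),\qquad
w_k^\pm=(\rho^2-p^2)^{-1/4}e^{\pm i(aS_0-\pi/4)},\\
E^\pm[g]=\sum_k\chi_1(p-p_0)\,i^kg_k\,w_k^\pm(\rho)\,e^{ik\vartheta}.
\end{gather*}
Debye's asymptotics give $E[g]=E^+[g]+E^-[g]+\mathcal O$ on
$\frac12\le|z|\le5$. Apply Poisson summation in $k$ to the kernel of $E^\pm$.
Since $\partial_pS_0=-\arccos(p/\rho)$, the phase is stationary only if
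$\vartheta=\alpha-\arcsin(p/\rho)$ for $E^+$, and only if
$\vartheta=\alpha+\pi+\arcsin(p/\rho)$ for $E^-$, modulo $2\pi$. Integration by
parts gives the second fact.

(b) Suppose that $g$ is supported near $\alpha_*=\pm\alpha_0$. On
$\frac12\le|z|\le5$ we have $E^+[g]=\mathcal O$ outside the sector
$|\vartheta-\alpha_*|<\frac15$, and $E^-[g]=\mathcal O$ outside the sector
$|\vartheta-\alpha_*-\pi|<\frac15$.

\subsection*{The quasimodes}

We first construct a wave in the cap. For $k\in\Z$, $|k|<a$, define
$\alpha_k\in(0,\pi)$ by $\cos\alpha_k=k/a$, and put
$$h_k=(2\pi a)^{-1/2}\phi_0^\uparrow(\alpha_k)/\sin\alpha_k .$$
The points $\alpha_k$ that matter have spacing $\approx1/a$, and
$\|\phi_0'\|\lesssim a\|\Psi\|$. Hence $\sum|h_k|^2\lesssim\|\Psi\|^2$. By
\eqref{wkb}, a bounded multiple $\tilde w_k$ of $w_{k/a}$ equals
$$e^{iaz_2\sin\alpha_k}+e^{i(aA(k/a)-\pi/2)}e^{-iaz_2\sin\alpha_k}+O(a^{-1})$$
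for $1\le z_2\le3$. Let $u^{\rm c}=\sum h_k\tilde w_ke^{ikz_1}$ on
$\{z_2\ge1\}$. Then $\|(\Delta+a^2)u^{\rm c}\|\lesssim\|\Psi\|$. By \eqref{cap},
and because $e^{-2\pi i\ell_1k}=1$,
$$e^{iaA(k/a)}\phi_0^\uparrow(\alpha_k)=e^{iaC_1}\phi_1^\downarrow(-\alpha_k).$$
Poisson summation now identifies the two leading sums in $u^{\rm c}$ with the
periodizations in $z_1$ of two waves $E[\,\cdot\,]$. Using (a), we obtain
\begin{equation}\label{uc}
u^{\rm c}=E[\phi_0^\uparrow]+e^{i(aC_1-\pi/2)}E[\phi_1^\downarrow]+\mathcal O
\quad\text{on }|z_1|\le\pi,\ 1\le z_2\le3 .
\end{equation}

Next consider the disc $|z|\le5$ in the plane, with the bump inserted. For
$\rho\ge\frac12$ the action is $S=S_0+\frac12\mathcal Af^{\rm b}(p)$. So a
unimodular multiple $\hat w_k$ of $w_{k/a}$ equals
$w_k^-+e^{ia\mathcal Af^{\rm b}(k/a)}w_k^++O(a^{-1})$ there. Let
$$u^{\rm b}=\sum_k\chi_1(k/a-p_0)\,i^k(\phi_1^\downarrow)_k\,\hat w_k\,e^{ik\vartheta}.$$
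Then $\|(\Delta+a^2)u^{\rm b}\|\lesssim\|\Psi\|$. From the definitions,
$$(\phi_2^\uparrow)_k=e^{-2ik\alpha_0}e^{ia(k/a-p_0)^2/2}(\phi_1^\downarrow)_k .$$
Hence \eqref{bump} gives
$u^{\rm b}=E^-[\phi_1^\downarrow]+e^{iaC_2}E^+[\phi_2^\uparrow]+\mathcal O$ on
$\frac12\le|z|\le5$. By (b), these two waves lie in the sectors around
$\vartheta=2\pi/3$ and $\vartheta=\pi/3$, while $E^+[\phi_1^\downarrow]$ and
$E^-[\phi_2^\uparrow]$ lie in the lower half plane. Consequently,
\begin{equation}\label{ub}
u^{\rm b}=E[\phi_1^\downarrow]+e^{iaC_2}E[\phi_2^\uparrow]+\mathcal O
\quad\text{on }|z_1|\le\pi,\ 1\le z_2\le2 .
\end{equation}
Also, $u^{\rm b}=\mathcal O$ on the part of $[-\pi,\pi]\times[-2,2]$ where
$|z_1|\ge2$ or $z_2\le-1$.

Let $\chi_2(z_2)$ be smooth, equal to $0$ for $z_2\le1$ and to $1$ for
$z_2\ge2$. Let $\chi_3(z)$ be smooth, supported in $\{|z_1|<3,\ z_2>-2\}$, and
equal to $1$ on $\{|z_1|\le2,\ z_2\ge-1\}$. Define a smooth function on $\Sigma$,
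depending linearly on $\Psi$, by
$$u=\chi_2u^{\rm c}+e^{i(aC_1-\pi/2)}(1-\chi_2)\chi_3u^{\rm b}.$$
The terms in $(\Delta+a^2)u$ in which $\chi_3$ is differentiated are
$O(\|\Psi\|)$ in $L^2$. In the terms in which $\chi_2$ is differentiated, the
waves $E[\phi_1^\downarrow]$ from \eqref{uc} and \eqref{ub} cancel. Up to an
error $O(\|\Psi\|)$ in $L^2$, what is left is
$$[\Delta,\chi_2]\,E\bigl[(\phi_0-e^{i(aL_0-\pi/2)}\phi_2)^\uparrow\bigr],
\qquad|z_1|\le\pi .$$
By \eqref{loop} and \eqref{planch}, we conclude that
\begin{equation}\label{upper}
\|(\Delta+a^2)u\|\lesssim a\|\Pi_a\Psi-U_a\Pi_a\Psi\|+\|\Psi\| .
\end{equation}
On the rectangle $0<z_1<\pi$, $2\le z_2\le3$ we have
$u=E[\phi_0^\uparrow]+\mathcal O$, by \eqref{uc} and (a). So \eqref{planch} and
(a) also give, for some $c>0$,
\begin{equation}\label{lower}
\|u\|\ge c\|\Pi_a\Psi\|-Ca^{-1}\|\Psi\| .
\end{equation}

Finally, let $\Psi$ range over an $N$-dimensional $\eta$-fixed subspace, with
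$\eta$ small and $a$ large. Then $\|\Pi_a\Psi-U_a\Pi_a\Psi\|\le2\eta\|\Psi\|$,
and $\|u\|\gtrsim\|\Psi\|$ by \eqref{lower}. The functions $u$ therefore form an
$N$-dimensional space on which, by \eqref{upper},
$$\|(\Delta+a^2)u\|\le C(a\eta+1)\|u\| .$$
By the spectral theorem, $-\Delta$ has at least $N$ eigenvalues within distance
$C(a\eta+1)$ of $a^2$. This proves Proposition~\ref{surface}, and with it
Theorem~\ref{main}. \qed

\end{document}
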